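\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf\Large Optimal Weights and Sharp Constants in a Localized Inequality
between Gagliardo and Sobolev Seminorms
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 26D10;
Secondary 46E35, 42B25.
\endgraf\emph{Key words and phrases}. Gagliardo seminorm, Muckenhoupt weight,
doubling dimension, Poincar\'e inequality, self-improvement.}}
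\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Li, Yang, and Yuan bounded a weighted Gagliardo seminorm of order $sk$ by the
weighted Sobolev seminorm of order $k$, for certain Muckenhoupt weights. We
characterize all weights for which the local form of their inequality holds. For
each such weight the best constant, local or global, has order either
$(1-s)^{-1/q}$ or $(1-s)^{-1/p}$, and we determine which. For $A_p$-weights we
obtain an explicit necessary and sufficient condition on $\R^n$, endpoint
included. We also find the optimal constant over each Muckenhoupt class, jointly
in $s$ and in the weight constant, which answers a question of these authors. As
an application, we show that $A_1$ is not necessary when $p=1$ and $n\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $k\in\mathbb N$ and $p,q\in[1,\infty)$, and put
\[
D:=p\Big(k+\frac nq\Big).
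\]
A \emph{weight} is a locally integrable function on $\R^n$ that is positive almost
everywhere. Write $\Delta_h^kf(x):=\sum_{j=0}^k(-1)^{k-j}\binom kjf(x+jh)$ and,
for $s\in(0,1)$ and $r\in(0,\infty)$,
\[
G_{s,r}f(x):=\left[\int_{B(0,r)}\frac{|\Delta_h^kf(x)|^q}{|h|^{n+skq}}\,dh\right]^{1/q}.
\]
For a weight $\omega$, let $\cC(s,\omega)\in(0,\infty]$ be the least $C$ such that
\begin{equation}\label{global}
\|G_{s,r}f\|_{L^p_\omega}\le Cr^{(1-s)k}\|\nabla^kf\|_{L^p_\omega}
\qquad\text{for all }r>0\text{ and }f\in C^\infty(\R^n).
\end{equation}
When $\omega\in A_p$, mollification and Fatou's lemma extend \eqref{global} to
$\dot W^{k,p}_\omega$ with the same constant.

Estimates of this kind originate with Bourgain, Brezis, and Mironescu
\cite{BBM}, who treated $k=1$, $q=p$, and $\omega\equiv1$. Mohanta \cite{Moh}
allowed $q\ne p$, and Hurri-Syrj\"anen et al.\ \cite{HMPV} allowed $A_1$-weights.
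Let $p_\omega:=\inf\{\beta:\omega\in A_\beta\}$. Hu, Li, Yang, and Yuan
\cite[Theorem 1.1]{HLYY} proved that, if $\omega\in A_p$ and
\begin{equation}\label{old}
np_\omega<D,
\end{equation}
then $\cC(s,\omega)\lesssim(1-s)^{-1/q}$ for $p>1$ and
$\cC(s,\omega)\lesssim(1-s)^{-1}$ for $p=1$. Their constant contains the factor
$[\omega]_{A_1}^{1/p}$ if $\omega\in A_1$, and otherwise the factor
$[\omega]_{A_\beta}^{\beta/(p(\beta-1))}$ with $p_\omega<\beta<\min\{p,D/n\}$.
They asked whether the latter is sharp \cite[Remark 1.2(v)]{HLYY}.

More recently, Lorist and Wagenaar \cite{LW} used sparse domination to obtain
first-order two-weight versions on cubes, with explicit constants, under
Muckenhoupt-type hypotheses. Related weak-type estimates are due to P\'erez,
Seeger, Street, and Yung \cite{PSSY}. In this article we keep one weight and look
for conditions that are also necessary and for bounds that are two-sided.

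To state the results, we need the local form of \eqref{global}: for some
$\kappa\ge1$, all cubes $Q$, and all $f\in C^\infty$,
\begin{equation}\label{local}
\|G_{s,\ell(Q)}f\|_{L^p_\omega(Q)}\le C\ell(Q)^{(1-s)k}\|\nabla^kf\|_{L^p_\omega(\kappa Q)}.
\end{equation}
Summation over a tiling of $\R^n$ shows that \eqref{local} implies
\eqref{global} with a comparable constant. The \emph{doubling dimension}
$d_\omega$ is the infimum of all $d$ such that
\begin{equation}\label{dim}
\frac{\omega(Q)}{\omega(R)}\lesssim\left[\frac{\ell(Q)}{\ell(R)}\right]^d
\qquad\text{for all cubes }R\subset Q.
\end{equation}
Finally, with the infimum taken over polynomials $P$ of degree less than $k$, let
\[
E(f,Q):=\ell(Q)^{-k}\inf_P\left(\fint_Q|f-P|^q\,dx\right)^{1/q}.
\]

\begin{theorem}\label{thm1}
For an arbitrary weight $\omega$, the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Inequality \eqref{local} holds for some $s\in(0,1)$ and some $\kappa\ge1$.
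\item There is $\kappa\ge1$ such that, for all cubes $Q$ and all $f\in C^\infty$,
\begin{equation}\label{P}
E(f,Q)\lesssim\left[\frac1{\omega(\kappa Q)}\int_{\kappa Q}|\nabla^kf|^p\omega\,dx\right]^{1/p}.
\end{equation}
\end{enumerate}
If they hold, then $d_\omega\le D$ and, uniformly in $s\in(0,1)$,
\begin{equation}\label{rate}
\cC(s,\omega)\sim
\begin{cases}
(1-s)^{-1/p}&\text{if $q>p$ and either $p=1$ or $d_\omega=D$},\\
(1-s)^{-1/q}&\text{otherwise}.
\end{cases}
\end{equation}
The best constant in \eqref{local} has the same order for every sufficiently
large $\kappa$.
\end{theorem}

For $A_p$-weights the criterion is explicit and is also necessary for the global
inequality. Let $\mathcal D(Q)$ be the family of dyadic subcubes of $Q$, and let
\[
\Phi_Q(x):=\sup_{R\in\mathcal D(Q),\,R\ni x}
\left[\frac{\ell(R)}{\ell(Q)}\right]^{kp+n}\frac{\omega(Q)}{\omega(R)}.
\]

\begin{theorem}\label{thm2}
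Let $\omega\in A_p$. Then $\cC(s,\omega)$ is finite for some, equivalently all,
$s\in(0,1)$ if and only if
\begin{equation}\label{expl}
\begin{cases}
\eqref{dim}\text{ holds with }d=D&\text{when }q\ge p,\\[2pt]
\displaystyle\sup_Q\fint_Q\Phi_Q^{q/(p-q)}\,dx<\infty&\text{when }q<p.
\end{cases}
\end{equation}
In this case \eqref{P} and \eqref{rate} hold.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item One always has $d_\omega\le np_\omega$, and the gap can be large. If
$\omega(x)=|x_1|^a$ with $0<a<p-1$ and $q\ge p$, then \eqref{old} requires
$n+na<D$, while the exact range is $n+a\le D$.
\item If $\omega\equiv1$ and $n(\frac1p-\frac1q)=k$, which is the endpoint excluded
by \eqref{old}, then $\cC(s,1)\sim(1-s)^{-1/p}$. So the factor $(1-s)^{1/q}$ is
not valid there.
\item Condition \eqref{dim} with $d=D$ is a balance condition in the sense of
Chanillo and Wheeden \cite{CW}, and \eqref{expl} gives \eqref{P} by familiar
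two-weight arguments. The main new steps in Theorem \ref{thm1} are the necessity of
\eqref{P} for $k\ge2$ and the dichotomy \eqref{rate}.
\item For $\omega\notin A_p$, we prove that \eqref{P} is necessary only for
\eqref{local}. We do not characterize the weights outside $A_p$ that satisfy
\eqref{global} alone.
\end{enumerate}
\end{remark}

Our third result gives the dependence on the weight constant. For
$\beta,K\in[1,\infty)$, let
\[
\cC_\beta(s,K):=\sup_{[\omega]_{A_\beta}\le K}\cC(s,\omega),\qquad
\beta_*:=\min\Big\{p,\frac Dn\Big\},\qquad
N:=\min\Big\{\frac1{1-s},\,K^{\frac1{\beta-1}}\Big\},
\]
where $N:=(1-s)^{-1}$ if $\beta=1$.

\begin{theorem}\label{thm3}
Let $1\le\beta\le\beta_*$. The following estimates hold for all $s\in(0,1)$ and
$K\ge1$, with constants depending only on $n,k,p,q$, and $\beta$.
\begin{enumerate}[{\rm(i)}]
\item If $q\le p$ or $\beta<\beta_*$, then
$\cC_\beta(s,K)\sim K^{1/p}(1-s)^{-1/q}$.
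\item If $q>p$ and $\beta=\beta_*=p$, then
$\cC_\beta(s,K)\sim K^{1/p}(1-s)^{-1/q}N^{1/p-1/q}$.
\item If $q>p$ and $\beta=\beta_*<p$, then
$\cC_\beta(s,K)\sim K^{1/p}\big[(1-s)^{-1/q}+N^{1/p}\big]$.
\end{enumerate}
If $\beta\ge1$ and $\beta>\beta_*$, then some $\omega\in A_\beta$ has
$\cC(s,\omega)=\infty$ for all $s$.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item The best exponent $\alpha$ in
$(1-s)^{1/q}\cC(s,\omega)\lesssim[\omega]_{A_\beta}^\alpha$ is $\frac1p$ in case
(i). It is $\frac1p+\frac1{\beta-1}(\frac1p-\frac1q)$ in cases (ii) and (iii) when
$\beta>1$. The range considered in \cite[Theorem 1.1(ii)]{HLYY} falls under case
(i), so the exponent $\frac\beta{p(\beta-1)}$ there is never sharp.
\item The upper bounds in (i) and (ii) use only standard maximal estimates. For
$k=1$ they may overlap with those of \cite{LW}, whose two-weight setting we do not
cover. The point of Theorem \ref{thm3} is the finer bound in (iii), together with
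lower bounds that match for every pair $(s,K)$.
\end{enumerate}
\end{remark}

\textbf{Application: The $A_1$ Condition Is Not Necessary.}
According to \cite[Theorem 1.3]{HLYY}, inequality \eqref{global} with $k=p=1$
forces $\omega\in A_1$. The next result shows that this implication fails for
$n\ge2$. Theorem \ref{thm1} provides a replacement for the local inequality.

\begin{proposition}\label{prop-A1}
Let $n\ge2$, $k=p=q=1$, and $\omega(x):=|x|$. Then $\omega\notin A_1$, but
\eqref{global} holds for all $f\in\dot W^{1,1}_\omega$ with $C\sim(1-s)^{-1}$.
\end{proposition}

Section \ref{sec2} contains the proof of Theorem \ref{thm1}. Theorem \ref{thm2}
and Proposition \ref{prop-A1} are proved in Section \ref{sec3}, and Theorem
\ref{thm3} in Section \ref{sec4}.

We close with some conventions. We always write
\[
\delta:=1-s\qquad\text{and}\qquad g:=|\nabla^kf|.
\]
Cubes have edges parallel to the axes and are open unless they are dyadic. The
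cube with center $x$ and edge length $t$ is $Q_{x,t}$, and
$\av g_Q:=\fint_Qg\,dx$. The polynomial $P_Q$ is a minimizer in $E(f,Q)$. A
\emph{bump on $Q$} is a fixed nonzero test function on the unit cube, moved to $Q$
by translation and dilation. The uncentered maximal operators over cubes with
respect to $dx$ and $\omega\,dx$ are $\cM$ and $\cM_\omega$. Implicit constants
never depend on $f$, $r$, or the cubes. They do not depend on $s$, except where an
inequality is assumed for one fixed $s$.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We first collect pointwise bounds and test functions. We then prove the necessity
of \eqref{P} and a self-improvement of it.

\subsection{Pointwise Estimates and Test Functions}

\begin{lemma}\label{lem-tel}
Let $f\in C^\infty$, and let $Q_0\supset Q_1\supset\cdots$ be cubes containing $x$
with $\ell(Q_i)=2^{-i}\ell(Q_0)$. Then, for $|\alpha|<k$,
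\[
|\partial^\alpha(f-P_{Q_0})(x)|\lesssim\sum_{i\ge0}\ell(Q_i)^{k-|\alpha|}E(f,Q_i).
\]
\end{lemma}

\begin{proof}
Norms on polynomials of degree less than $k$ are equivalent, so
$|\partial^\alpha(P_{Q_{i+1}}-P_{Q_i})(x)|\lesssim\ell(Q_i)^{k-|\alpha|}E(f,Q_i)$.
Comparison with the Taylor polynomial at $x$ gives
$\partial^\alpha P_{Q_i}(x)\to\partial^\alpha f(x)$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem-pt}
Let $f\in C^\infty$ and $e_j(x):=E(f,Q_{x,2^{1-j}kr})$ for $j\ge0$. Then
\begin{equation}\label{pt}
G_{s,r}f(x)^q\lesssim r^{\delta kq}\sum_{j\ge0}2^{-j\delta/2}e_j(x)^q.
\end{equation}
Put $A:=\sup_j\|e_j\|_{L^p_\omega}$ and $B:=\|\sup_je_j\|_{L^p_\omega}$. Then,
with constants independent of $\omega$,
\begin{equation}\label{AB}
r^{-\delta k}\|G_{s,r}f\|_{L^p_\omega}\lesssim
\begin{cases}
\delta^{-1/\min\{p,q\}}A,\\
\delta^{-1/q}A^{p/q}B^{1-p/q}\le\delta^{-1/q}B&\text{if }q>p.
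\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $t:=2^{-j}r$ and $Q:=Q_{x,2kt}$. Since $\Delta_h^kf=\Delta_h^k(f-P_Q)$, Lemma
\ref{lem-tel} and H\"older's inequality give
\[
t^{-kq}\fint_{B(0,t)}|\Delta_h^kf(x)|^q\,dh
\lesssim e_j(x)^q+t^{-kq}|(f-P_Q)(x)|^q
\lesssim\sum_{i\ge0}2^{-i}e_{j+i}(x)^q.
\]
Split $B(0,r)$ into dyadic annuli. As $2^{-j\delta kq}\le2^{-j\delta/2}$ and
$\sum_i2^{-i+i\delta/2}\lesssim1$, we obtain \eqref{pt}.

The first bound in \eqref{AB} follows from Minkowski's inequality in
$L^{p/q}_\omega$ if $q\le p$, and from $\ell^p\subset\ell^q$ if $q>p$. For the
second, use $e_j^q\le e_j^p(\sup_ie_i)^{q-p}$ and H\"older's inequality.
\end{proof}

Fix $j_0\in\mathbb N$ with $2^{j_0}\ge2k\sqrt n$.

\begin{lemma}\label{lem-far}
\begin{enumerate}[{\rm(i)}]
\item Let $Q$ have center $c$, let $m\ge j_0$, and let
$\Omega_j:=\{x:2^j\le|x-c|/\ell(Q)<2^{j+1}\}$. With a constant independent of
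$\omega$,
\begin{equation}\label{chain}
\cC(s,\omega)^p\gtrsim\sum_{j=j_0}^m2^{-(m-j)\delta kp}\frac{\omega(\Omega_j)}{2^{jD}\omega(Q)}.
\end{equation}
\item If $\cC(s,\omega)<\infty$ for some $s$, then \eqref{dim} holds with $d=D$
and, for all cubes $Q$ and all $f\in C_c^\infty(Q)$,
\begin{equation}\label{S}
\left(\fint_Q|f|^q\right)^{1/q}\lesssim\ell(Q)^k\omega(Q)^{-1/p}\|g\|_{L^p_\omega}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=\ell(Q)$, $f\in C_c^\infty(Q)$, and $2k\sqrt n\,\ell\le|x-c|\le r/2$.
If $x+kh\in Q$, then $\operatorname{diam}Q<|h|<r$. Hence $x+jh\notin Q$ for $j<k$,
and $\Delta_h^kf(x)=f(x+kh)$. Therefore
\begin{equation}\label{far}
G_{s,r}f(x)\gtrsim|x-c|^{-n/q-sk}\|f\|_{L^q}.
\end{equation}
Taking a bump on $Q$ and $r:=2^{m+2}\ell$ proves (i).

For (ii), take $r:=14k\sqrt n\,\ell$ and integrate \eqref{far} over $Q+z$, where
$3k\sqrt n\,\ell\le|z|\le6k\sqrt n\,\ell$. This gives \eqref{S} with $\omega(Q+z)$
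in place of $\omega(Q)$. A bump on $Q$ then yields
$\omega(Q+z)\lesssim\omega(Q)$. Each vector of length at most $\sqrt n\,\ell$ is a
sum of two such vectors $z$, so $\omega(3Q)\lesssim\omega(Q)$. Thus $\omega$ is
doubling, and \eqref{S} follows. Applying \eqref{S} to a bump on $R\subset Q$
gives \eqref{dim} with $d=D$.
\end{proof}

We shall also test with functions of one variable. If $f(y)=u(y_1)$ on $B(x,k)$,
then integration over $\{h=(\tau,h'):|h'|<\tau<1/2\}$ gives
\begin{equation}\label{oneD}
G_{s,1}f(x)^q\gtrsim\int_0^{1/2}|\Delta_\tau^ku(x_1)|^q\tau^{-1-skq}\,d\tau.
\end{equation}
Moreover, $\Delta_\tau^ku(t)=\tau^k\int u^{(k)}(t+\theta\tau)b(\theta)\,d\theta$,
where $b$ is the $k$-fold convolution of $\one_{[0,1]}$. Since $b\gtrsim1$ on
$[\frac14,\frac34]$,
\begin{equation}\label{spline}
\Delta_\tau^ku(t)\gtrsim\tau^{k-1}\int_{t+\tau/4}^{t+3\tau/4}u^{(k)}
\qquad\text{whenever }u^{(k)}\ge0\text{ on }[t,t+k\tau].
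\end{equation}

\begin{proposition}\label{prop-low}
Suppose that $\cC(s,\omega)$ is finite for some $s$. Then
$\cC(s,\omega)\gtrsim\delta^{-1/q}$ for all $s\in(0,1)$. If $p=1$ or
$d_\omega=D$, then also $\cC(s,\omega)\gtrsim\delta^{-1/p}$.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on $B(0,k+1)$. The first bound follows from
\eqref{oneD} with $f(x):=x_1^k\chi(x)$ and $x\in B(0,1)$.

\emph{Case 1: $p=1$.} For $a\in[-1,2]$, let $u_a^{(k)}$ be the translate by $a$ of
a nonnegative mollifier supported in $[-\epsilon,\epsilon]$, with $u_a=0$ on
$(-\infty,a-\epsilon)$. Put $f_a(x):=u_a(x_1)\chi(x)$. Then
$\int_{-1}^2|\nabla^kf_a|\,da\lesssim\one_{\operatorname{supp}\chi}$ uniformly in
$\epsilon\in(0,1)$. Let $x\in B(0,1)$ and $\rho:=a-x_1\in(4\epsilon,\frac16)$.
Using \eqref{oneD} and \eqref{spline} with $\tau\in(2\rho,3\rho)$, we get
$G_{s,1}f_a(x)\gtrsim\rho^{\delta k-1}$. Integrating \eqref{global} in $a$ gives
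\[
\omega(B(0,1))\int_{4\epsilon}^{1/6}\rho^{\delta k-1}\,d\rho
\lesssim\cC(s,\omega)\,\omega(\operatorname{supp}\chi).
\]
Now let $\epsilon\to0$.

\emph{Case 2: $d_\omega=D$.} The sequence
$\theta_m:=\sup_Q2^{-mD}\omega(2^mQ)/\omega(Q)$ is submultiplicative, and it is
bounded by Lemma \ref{lem-far}(ii). If some $\theta_m$ were less than $1$, the
sequence would decay geometrically, and this would give $d_\omega<D$. Hence
$\theta_m\ge1$ for all $m$.

Take $m\ge j_0+1/\delta$ and a cube $Q$ with
$\omega(2^mQ)\ge\frac122^{mD}\omega(Q)$. For $j_0\le j\le m$, doubling and
\eqref{dim} give
\[
\omega(\Omega_j)\gtrsim\omega(2^jQ)\gtrsim2^{-(m-j)D}\omega(2^mQ)\gtrsim2^{jD}\omega(Q).
\]
So \eqref{chain} yields $\cC(s,\omega)^p\gtrsim1/\delta$.
\end{proof}

\subsection{Necessity of the Poincar\'e Inequality}

For $k\ge2$, the differences $\Delta_h^kf(x)$ at one point $x$ do not control the
distance from $f$ to polynomials. Since $\omega$ may degenerate, we also cannot
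average over $x$ with respect to Lebesgue measure. We use instead a mollifier
adapted to $\Delta_h^k$, in the spirit of Marchaud's formula. Let
\[
T_tf(x):=t^{-k}\fint_{B(0,t)}|\Delta_h^kf(x)|\,dh.
\]

\begin{lemma}\label{lem-ker}
There is $\eta\in C_c^\infty(B(0,\frac12))$ with $\int\eta=1$ such that, for every
$f\in C^\infty$, the functions $u_t(x):=\int f(x+th)\eta(h)\,dh$ satisfy pointwise
\[
|f-u_t|\lesssim t^kT_tf,\qquad|\nabla^ku_t|\lesssim T_tf,\qquad
|\partial_t\nabla^mu_t|\lesssim t^{k-m-1}T_tf\quad(1\le m<k).
\]
\end{lemma}

\begin{proof}
Let $c_j:=(-1)^{k-j}\binom kj$ and $\Xi(z):=\sum_{j=1}^kc_jj^z$. By Rolle's
theorem, this sum of $k$ exponentials has at most $k-1$ real zeros, counted with
multiplicity. It vanishes at $1,\dots,k-1$. Hence $\Xi'(m)\ne0$ for $1\le m<k$,
while $\Xi(0)=-c_0$ and $\Xi(k)=k!$.

Put $H_\rho\psi:=\rho^{-n}\psi(\cdot/\rho)$ and
\[
\Lambda_m:=\sum_{j=1}^kc_jj^mH_j\quad(m=0,k),\qquad
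\Lambda_m:=\sum_{j=1}^kc_jj^m\int_1^jH_\rho\,\frac{d\rho}\rho\quad(1\le m<k).
\]
These operators commute, and they multiply integrals by the nonzero numbers
$\Xi(0)$, $\Xi(k)$, and $\Xi'(m)$, respectively. We can therefore choose
$\phi\in C_c^\infty(B(0,k^{-k-1}/2))$ so that
$\eta:=\Lambda_0\cdots\Lambda_k\phi$ has integral $1$. For each $m$ we have
$\eta=\Lambda_m\psi_m$ with $\psi_m\in C_c^\infty(B(0,\frac12))$.

Write $U_\psi(x,t):=\int f(x+th)\psi(h)\,dh$. Then
$U_{H_\rho\psi}(x,t)=U_\psi(x,\rho t)$ and
\begin{equation}\label{U}
\sum_{j=1}^kc_jU_\psi(x,jt)=\int\Delta^k_{th}f(x)\psi(h)\,dh-c_0f(x)\int\psi.
\end{equation}
Since $\int\psi_0=-1/c_0$, the choice $\psi=\psi_0$ gives the first estimate.

Next let $V_m(x,t):=\sum_{j=1}^kc_jj^mU_{\psi_m}(x,jt)$. Then $V_k=u_t$, and
$V_m=t\partial_tu_t$ for $1\le m<k$ because $\Xi(m)=0$. If $|\alpha|=m\ge1$,
integration by parts and \eqref{U} give
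\[
\partial_x^\alpha V_m(x,t)=(-t)^{-m}\int\Delta_{th}^kf(x)\,\partial^\alpha\psi_m(h)\,dh.
\]
This proves the other two estimates.
\end{proof}

\begin{proposition}\label{prop-nec}
In Theorem \ref{thm1}, {\rm(i)} implies {\rm(ii)}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-far}, $\omega$ is doubling and \eqref{S} holds. Put
$\kappa':=2\kappa+4$ and
$a(Q):=\omega(Q)^{-1/p}\|g\|_{L^p_\omega(\kappa'Q)}$. Fix $Q$ and write
$\ell:=\ell(Q)$. We have $T_tf\lesssim t^{-\delta k}G_{s,t}f$. Applying
\eqref{local} to the cubes of a grid of mesh $t\le\ell$ that meet $2Q$, we get
\[
\|T_tf\|_{L^p_\omega(2Q)}\lesssim\omega(Q)^{1/p}a(Q).
\]
Let $u:=u_\ell$. Lemma \ref{lem-ker}, integrated over $t\in(0,\ell)$ when
$1\le m<k$, gives
\begin{equation}\label{fu}
\|\nabla^m(f-u)\|_{L^p_\omega(2Q)}\lesssim\ell^{k-m}\omega(Q)^{1/p}a(Q),\qquad0\le m\le k.
\end{equation}
Multiply $f-u$ by a cutoff that equals $1$ on $Q$ and is supported in $2Q$. Then
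\eqref{S} and \eqref{fu} yield $E(f-u,Q)\lesssim a(Q)$.

Now divide $Q$ into $M^n$ congruent cubes. By \eqref{fu} with $m=k$ and doubling,
each of them contains a point at which $|\nabla^ku|\le C_Ma(Q)$. Subtracting
$P_{2Q}$ from $f$ and differentiating the kernel shows that
$|\nabla^{k+1}u|\lesssim\ell^{-1}E(f,2Q)$ on $Q$. Since
$E(u,Q)\lesssim\sup_Q|\nabla^ku|$, we conclude that
\begin{equation}\label{abs}
E(f,Q)\le C_Ma(Q)+CM^{-1}E(f,2Q),
\end{equation}
where $C$ does not depend on $M$.

We remove the last term by an absorption argument like that of Simon \cite{Sim}.
Fix $Q_0$ and let
\[
\Sigma:=\sup\{\omega(Q)^{1/p}E(f,Q):\kappa'Q\subset\kappa'Q_0\}.
\]
This is finite because $f$ is smooth. Cover such a cube $Q$ by the $7^n$ subcubes
$R$ of edge length $\ell(Q)/4$ placed with step $\ell(Q)/8$. Comparing the
polynomials $P_R$ on the overlaps gives $E(f,Q)\lesssim\max_RE(f,R)$. Each $R$
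satisfies $\kappa'(2R)\subset\kappa'Q$ and
$\omega(R)\sim\omega(2R)\sim\omega(Q)$. Applying \eqref{abs} to each $R$, we find
\[
\Sigma\le C_M'\|g\|_{L^p_\omega(\kappa'Q_0)}+C'M^{-1}\Sigma,
\]
with $C'$ independent of $M$. For large $M$ this gives \eqref{P} on $Q_0$.
\end{proof}

\subsection{A Higher-Order Self-Improvement}

The next estimate concerns Calder\'on's maximal function \cite{Cal}. It is a
higher-order, two-measure analogue of the theorem of Keith and Zhong \cite{KZ}.
The idea of averaging Lipschitz truncations over many levels is theirs; for
first-order maximal function versions, see \cite{KLVZ,KKLV}.

We use the Whitney--Glaeser extension theorem \cite{Whi,Gla} (see also
\cite[Chapter 2]{BB}) in the following form. Let $Z\subset\R^n$ be closed and
nonempty, and let $(P_y)_{y\in Z}$ be polynomials of degree less than $k$ with
\[
|\partial^\alpha(P_y-P_z)(y)|\le\lambda|y-z|^{k-|\alpha|}\qquad(y,z\in Z,\ |\alpha|<k).
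\]
Then some function in $C^{k-1}(\R^n)$ has Taylor polynomial $P_y$ at every
$y\in Z$, and its derivatives of order $k-1$ are $C_{(n,k)}\lambda$-Lipschitz.

\begin{proposition}\label{prop-KZ}
Let $1<p<q$, and let $\omega$ satisfy \eqref{P} and $d_\omega<D$. For
$f\in C^\infty$, the function $F(x):=\sup_{Q\ni x}E(f,Q)$ satisfies
$\|F\|_{L^p_\omega}\lesssim\|g\|_{L^p_\omega}$.
\end{proposition}

\begin{proof}
Assume $\|g\|_{L^p_\omega}=1$, and choose $t\in(1,p)$ with $d_\omega<t(k+n/q)$.
Let $U_\lambda:=\{F>\lambda\}$, which is open, and let
$\varphi(\lambda):=\lambda^p\omega(U_\lambda)$. By \eqref{P} we have
$F^p\lesssim\cM_\omega(g^p)$, so $\varphi\lesssim1$. A doubling weight has
infinite total mass, so $U_\lambda\ne\R^n$.

\emph{Step 1: Truncation.} Let $P_y$ be the Taylor polynomial of $f$ at $y$ of
degree $k-1$. If $y\in Q$, Lemma \ref{lem-tel} with $Q_i:=y+2^{-i}(Q-y)$ gives
\begin{equation}\label{jet}
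\|P_y-P_Q\|_{L^\infty(Q)}\lesssim\ell(Q)^kF(y).
\end{equation}
Apply this at $y,z\notin U_\lambda$, with a cube of size $\sim|y-z|$ containing
both points. The extension theorem then provides $f_\lambda$ with
$\|\nabla^kf_\lambda\|_\infty\lesssim\lambda$ and with the same $(k-1)$-jets as
$f$ outside $U_\lambda$. In particular, $\nabla^kf_\lambda=\nabla^kf$ almost
everywhere outside $U_\lambda$.

Decompose $U_\lambda$ into Whitney cubes $R$, so that
$\operatorname{diam}R\le\operatorname{dist}(R,U_\lambda^c)\le4\operatorname{diam}R$.
For each $R$, choose a cube of comparable size containing $R$ and a point
$y\notin U_\lambda$. On it, compare $f$ with $P_y$ by \eqref{jet}, and $f_\lambda$
with $P_y$ by Taylor's formula. This gives
$\int_R|f-f_\lambda|^q\lesssim\lambda^q\ell(R)^{kq+n}$.

If $Q\not\subset U_\lambda$, every $R$ that meets $Q$ lies in $3Q$. By \eqref{dim}
with $d=t(k+n/q)$, and since $q>t$,
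\begin{equation}\label{err}
E(f-f_\lambda,Q)\lesssim\lambda\left[\sum_{R\subset3Q}\Big(\frac{\omega(R)}{\omega(3Q)}\Big)^{q/t}\right]^{1/q}
\le\lambda\left[\frac{\omega(U_\lambda\cap3Q)}{\omega(3Q)}\right]^{1/t}.
\end{equation}

\emph{Step 2: Averaging.} Fix $\lambda>0$ and $L\in\mathbb N$. Put
$\lambda_i:=2^i\lambda$ and $v:=\frac1L\sum_if_{\lambda_i}$, where $i$ always runs
over $L\le i<2L$. The $\lambda_i$ grow geometrically, so almost everywhere
\begin{equation}\label{v}
|\nabla^kv|^p\lesssim g^p\one_{\{F\le4^L\lambda\}}+L^{-p}\sum_i\lambda_i^p\one_{U_{\lambda_i}}.
\end{equation}
Inequality \eqref{P} holds for $v$, by mollification and dominated convergence.

Let $x\in U_\lambda$, and take $Q\ni x$ with $E(f,Q)>\lambda$. Then
$\kappa Q\subset U_{c\lambda}$ with $c:=\kappa^{-k-n/q}$. If
$Q\not\subset U_{\lambda_L}$, then \eqref{P} for $v$ and \eqref{err} give
\[
\lambda\lesssim\big[\cM_\omega(|\nabla^kv|^p\one_{U_{c\lambda}})(x)\big]^{1/p}
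+\max_i\lambda_i\big[\cM_\omega(\one_{U_{\lambda_i}})(x)\big]^{1/t}.
\]
If $Q\subset U_{\lambda_L}$, this inequality is trivial. The weak $(1,1)$ bound
for $\cM_\omega$ and \eqref{v} now yield
\[
\varphi(\lambda)\le C\int_{\{c\lambda<F\le4^L\lambda\}}g^p\omega\,dx
+C\sum_i\big[L^{-p}+2^{i(t-p)}\big]\varphi(2^i\lambda),
\]
where $C$ does not depend on $L$.

\emph{Step 3: Absorption.} Since $p>1$ and $t<p$, we can fix $L$ so that the
coefficients of the terms $\varphi(2^i\lambda)$ add up to at most $\frac12$. For
$0<a<b<\infty$, let $I:=\int_a^b\varphi(\lambda)\,d\lambda/\lambda<\infty$.
Integrating the last inequality gives
\[
I\le C\log(4^L/c)+\tfrac12\big[I+\log(4^L)\sup\varphi\big].
\]
Hence $I\lesssim1$ uniformly in $a$ and $b$, which means
$\|F\|_{L^p_\omega}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop-nec}, it remains to draw the consequences of (ii).
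Applying \eqref{P} to a bump on $\frac12Q$ shows that $\omega$ is doubling.
Tonelli's theorem then gives, for every open set $\Omega$ and every $t>0$,
\begin{equation}\label{single}
\int_\Omega E(f,Q_{x,t})^p\omega(x)\,dx\lesssim\int_{\Omega+Q_{0,\kappa t}}g^p\omega\,dx.
\end{equation}
Thus $A\lesssim\|g\|_{L^p_\omega}$ in Lemma \ref{lem-pt}, and
$\cC(s,\omega)\lesssim\delta^{-1/\min\{p,q\}}$. By Lemma \ref{lem-far},
$d_\omega\le D$. If $1<p<q$ and $d_\omega<D$, Proposition \ref{prop-KZ} gives
$B\lesssim\|g\|_{L^p_\omega}$, so $\cC(s,\omega)\lesssim\delta^{-1/q}$. Together
with Proposition \ref{prop-low}, this proves \eqref{rate}.

To localize, let $Q^*:=2(2k+1)Q$. For $x\in Q^*$, apply Lemma \ref{lem-tel} to the
cubes $x+2^{-i}(Q^*-x)$, each of which lies in $Q_{x,2^{1-i}\ell(Q^*)}$. By
\eqref{single},
\[
\|\nabla^m(f-P_{Q^*})\|_{L^p_\omega(Q^*)}\lesssim
\ell(Q)^{k-m}\|g\|_{L^p_\omega((1+2\kappa)Q^*)},\qquad0\le m\le k.
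\]
Now apply \eqref{global} to $\chi(f-P_{Q^*})$, where the cutoff
$\chi\in C_c^\infty(Q^*)$ equals $1$ on $\frac12Q^*$. This gives \eqref{local},
with a larger $\kappa$ and with $C\lesssim\cC(s,\omega)$. The reverse bound was
noted after \eqref{local}, so the proof is complete.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Proposition \ref{prop-A1}}\label{sec3}

In this section we verify \eqref{P} for concrete weights. We begin with a standard
stopping-time construction; compare the domination principles in \cite{LW}.

Given a cube $Q_0$ and $f\in C^\infty$, let $\cS$ be the smallest family that
contains $Q_0$ and, with each member $S$, the maximal $R\in\mathcal D(S)$ such that
$\av g_R>2\av g_S$. These cubes $R$ cover at most half of $S$. Hence $\cS$ is
\emph{sparse}: there are disjoint sets $S^\circ\subset S$ with
$|S^\circ|\ge|S|/2$. Let $\pi(Q)$ be the smallest member of $\cS$ containing $Q$.

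\begin{lemma}\label{lem-sp}
For every $Q\in\mathcal D(Q_0)$,
\[
E(f,Q)^q\lesssim\av g_{\pi(Q)}^q+\sum_{S\in\cS,\,S\subset Q}
\left[\frac{\ell(S)}{\ell(Q)}\right]^{kq+n}\av g_S^q.
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem-tel} with exponent $1$ in place of $q$, together with the
classical Poincar\'e inequality. For some polynomial $P$ of degree less than $k$,
we obtain on $Q$
\[
|f-P|\lesssim\sum_{R\in\mathcal D(Q)}\ell(R)^k\av g_R\one_R
\lesssim\ell(Q)^k\av g_{\pi(Q)}+\sum_{S\in\cS,\,S\subset Q}\ell(S)^k\av g_S\one_S.
\]
In the second step we grouped the cubes $R$ according to $\pi(R)$. It remains to
use $\|\sum c_S\one_S\|_{L^q}^q\lesssim\sum c_S^q|S|$ for $c_S\ge0$. This follows
by duality from $\int_S|\psi|\le2\int_{S^\circ}\cM\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The conditions are invariant under translations and dilations, and under
multiplication of $\omega$ by a constant. When working on a fixed cube $Q$, we may
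thus assume $\ell(Q)=\omega(Q)=1$. Put $a_R:=\ell(R)^{kp+n}/\omega(R)$ and, if
$q<p$, put $\nu:=q/(p-q)$.

\emph{Sufficiency.} By Theorem \ref{thm1}, it is enough to prove \eqref{P}.
Suppose first that $p=1$. Among the $2^{mn}$ dyadic subcubes of generation $m$,
one has weight at most $2^{-mn}$. So \eqref{expl} forces $k+n/q\ge n$. The
classical Sobolev--Poincar\'e inequality and $\omega\in A_1$ then give
$E(f,Q)\lesssim\av g_Q\lesssim\int_Qg\omega$.

Now let $p>1$, and take $Q_0=Q$. The averages $\av g_S$ at least double along
chains in $\cS$. Hence $b_S:=\av g_S^p\omega(S)$ satisfies
\[
\sum_{S\in\cS}b_S\lesssim\int_Q[\cM(g\one_Q)]^p\omega\lesssim\int_Qg^p\omega.
\]
By Lemma \ref{lem-sp},
$E(f,Q)^q\lesssim\sum_Sb_S^{q/p}\ell(S)^{kq+n}\omega(S)^{-q/p}$.

If $q\ge p$, then \eqref{expl} gives $\ell(S)^{kq+n}\lesssim\omega(S)^{q/p}$, and
the sum is $\lesssim(\sum b_S)^{q/p}$. If $q<p$, H\"older's inequality and
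sparseness bound the sum by
\[
\Big(\sum_Sb_S\Big)^{q/p}\Big(\sum_Sa_S^\nu|S|\Big)^{1-q/p}
\lesssim\Big(\sum_Sb_S\Big)^{q/p}\Big(\int_Q\Phi_Q^\nu\Big)^{1-q/p}.
\]
In both cases \eqref{P} follows.

\emph{Necessity.} For $q\ge p$, this is Lemma \ref{lem-far}(ii). Let $q<p$. Keep
only finitely many generations of $\mathcal D(Q)$, let $\Phi$ be the corresponding
truncation of $\Phi_Q$, and put $I:=\int_Q\Phi^\nu$. Form a family $\mathcal T$ by
starting from $Q$ and selecting, inside each selected cube $S$, the maximal cubes
$R$ with $a_R>2a_S$.

Take cutoffs $\chi_S\in C_c^\infty(2S)$ with $\chi_S\ge\one_S$ and
$|\nabla^k\chi_S|\lesssim\ell(S)^{-k}$, and set
\[
f:=\sum_{S\in\mathcal T}a_S^{1/(p-q)}\chi_S,\qquad c_S:=a_S^{1/(p-q)}\ell(S)^{-k}.
\]
Then $\|f\|_{L^q}^q\gtrsim I$ and $g\lesssim\sum c_S\one_{2S}$. By duality,
doubling, and the boundedness of $\cM_\omega$ on $L^{p'}_\omega$, we may replace
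$2S$ by $S$ when taking the $L^p_\omega$ norm. Both $c_S$ and $a_S$ increase
geometrically along chains in $\mathcal T$. Therefore
\[
\|g\|_{L^p_\omega}^p\lesssim\sum_{S\in\mathcal T}c_S^p\omega(S)
=\sum_{S\in\mathcal T}a_S^\nu|S|\lesssim I.
\]
Inequality \eqref{S} on $2Q$ gives $I^{1/q}\lesssim I^{1/p}$, so $I\lesssim1$.
Monotone convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-A1}]
The weight has essential infimum $0$ near the origin, so $\omega\notin A_1$. We
check \eqref{P}. If $\operatorname{dist}(0,Q)\ge\ell(Q)$, then $\omega$ is
comparable to a constant on $Q$, and the classical Poincar\'e inequality applies.

Otherwise $Q\subset B(0,\rho)$ with $\rho\sim\ell(Q)$. The annulus
$\Omega:=\{\rho<|x|<2\rho\}$ is connected because $n\ge2$. Let $c$ be the mean of
$f$ on $\Omega$, and let $\chi\in C_c^\infty(B(0,2\rho))$ be a cutoff equal to $1$
on $B(0,\rho)$. From $\int\operatorname{div}(x\chi|f-c|)\,dx=0$ and the Poincar\'e
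inequality on $\Omega$, we get
\[
\int_{B(0,\rho)}|f-c|\lesssim\int_{B(0,2\rho)}|x|\,|\nabla f|+\int_\Omega|f-c|
\lesssim\int_{B(0,2\rho)}|\nabla f|\,\omega.
\]
Since $\omega(B(0,2\rho))\sim\rho^{n+1}$, this is \eqref{P}. Theorem \ref{thm1}
now gives the claim for smooth $f$.

Let $f\in\dot W^{1,1}_\omega$, so that $\nabla f\in L^1_{\rm loc}\cap L^1_\omega$.
Then $\nabla f\in L^1$, and the mollifications $f_\epsilon$ satisfy
$\|\nabla f_\epsilon\|_{L^1_\omega}\le\int|\nabla f|(\omega+\epsilon)$. Fatou's
lemma finishes the proof.
\end{proof}

\section{The Sharp Dependence on the Weight Constant}\label{sec4}

This section proves Theorem \ref{thm3}. Here implicit constants do not depend on
$\omega$, $K$, or $s$.

\subsection{Upper Bounds}

We use the classical maximal bounds (see \cite{Buc}). For $\omega\in A_\beta$, the
operator $\cM$ has norm $\lesssim[\omega]_{A_\beta}^{1/\beta}$ from
$L^\beta_\omega$ to $L^{\beta,\infty}_\omega$. If $\beta>1$, it has norm
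$\lesssim[\omega]_{A_\beta}^{1/(\beta-1)}$ on $L^\beta_\omega$. Interpolating the
weak bound with $L^\infty$ gives
\begin{equation}\label{Mt}
\|\cM\|_{L^t_\omega\to L^t_\omega}\lesssim[\omega]_{A_\beta}^{1/t},\qquad t>\beta.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm3}]
Let $[\omega]_{A_\beta}\le K$, $\|g\|_{L^p_\omega}=1$, and $p_0:=p/\beta_*$. Then
$1/p_0=\min\{1,k/n+1/q\}$, and the Sobolev--Poincar\'e inequality gives
$E(f,Q)\lesssim\av{g^{p_0}}_Q^{1/p_0}$. By H\"older's inequality,
\[
\av{g^{p_0}}_Q^{\beta_*}\omega(Q)\le K\int_Qg^p\omega.
\]
Summing over the triples of the cubes of a grid, we get $A^p\lesssim K$ in Lemma
\ref{lem-pt}.

We also have $\sup_je_j\lesssim[\cM(g^{p_0})]^{1/p_0}$. Hence $B^p\lesssim K$ if
$\beta<\beta_*$, and $B^p\lesssim K^{\beta/(\beta-1)}$ if $\beta=\beta_*>1$. The
two estimates in \eqref{AB} now give the upper bounds in (i) and (ii).

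They also give $\cC(s,\omega)\lesssim K^{1/p}\delta^{-1/p}$ in case (iii). It
therefore suffices to show, for $1<\beta=D/n<p<q$, that
\begin{equation}\label{iii}
\cC(s,\omega)\lesssim K^{1/p}\big[\delta^{-1/q}+K^{1/(p(\beta-1))}\big].
\end{equation}
Every cube lies in a cube of comparable size from one of the $3^n$ shifted dyadic
grids. By \eqref{pt}, it is enough to consider a tiling of $\R^n$ by cubes $Q_0$
with $\ell(Q_0)\sim r$, and to estimate on each of them
\[
W(x):=\sum_{Q\in\mathcal D(Q_0),\,Q\ni x}\left[\frac{\ell(Q)}{\ell(Q_0)}\right]^{\delta/2}E(f,Q)^q.
\]
Since $kq+n=nq\beta/p$ and $p<q$, Lemma \ref{lem-sp} gives
\[
W(x)^{p/q}\lesssim\delta^{-p/q}\cM g(x)^p
+\sum_{Q\ni x}\ \sum_{S\in\cS,\,S\subset Q}\Big(\frac{|S|}{|Q|}\Big)^\beta\av g_S^p.
\]
By \eqref{Mt}, the first term contributes $\lesssim K\delta^{-p/q}$ to the
integral over $\R^n$ against $\omega$.

For the second term, let $\sigma:=\omega^{-1/(\beta-1)}$, so that
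$\omega(Q)|Q|^{-\beta}\le K\sigma(Q)^{1-\beta}$. If $\widehat Q$ is the parent of
$Q$, H\"older's inequality gives
\[
|\widehat Q\setminus Q|^\beta\le\omega(\widehat Q)\sigma(\widehat Q\setminus Q)^{\beta-1}
\le K|\widehat Q|^\beta\big[\sigma(\widehat Q\setminus Q)/\sigma(\widehat Q)\big]^{\beta-1}.
\]
Thus $\sigma(Q)\le(1-cK^{-1/(\beta-1)})\sigma(\widehat Q)$ for some $c>0$, and
$\sum_{Q\supset S}\sigma(Q)^{1-\beta}\lesssim K^{1/(\beta-1)}\sigma(S)^{1-\beta}$.
The integral of the second term over $Q_0$ against $\omega$ is therefore
\[
\lesssim K^{1+\frac1{\beta-1}}\sum_{S\in\cS}\av g_S^p\av\sigma_S^{1-\beta}|S|.
\]
Let $t:=p/(p-\beta+1)$, which lies in $(1,p)$. By H\"older's inequality,
$\av g_S^p\av\sigma_S^{1-\beta}\le\av{(g\omega^{1/p})^t}_S^{p/t}$. Sparseness and
the unweighted maximal theorem on $L^{p/t}$ bound the last sum by
$C\int_{Q_0}g^p\omega$. Summing over $Q_0$ proves \eqref{iii}.
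\end{proof}

\subsection{Lower Bounds}

\begin{lemma}\label{lem-per}
Let $w$ be a $1$-periodic weight on $\R$, let $\omega(x):=w(x_1)$, and let
$0\le v\in C_c^\infty((0,1))$. Then
\[
\int_0^1\left[\int_0^{\min\{\frac12,\frac{1-t}k\}}
\Big(\fint_{t+\tau/4}^{t+3\tau/4}v\Big)^q\tau^{\delta kq}\,\frac{d\tau}\tau\right]^{p/q}w(t)\,dt
\lesssim\cC(s,\omega)^p\int_0^1v^pw\,dt.
\]
\end{lemma}

\begin{proof}
Extend $v$ by $v(t+1)=-v(t)$. The extension has mean zero over a period, so it
equals $u^{(k)}$ for a smooth $2$-periodic function $u$. Apply \eqref{global} with
$r=1$ to $u(x_1)\chi(x/\rho)$, where $\chi\in C_c^\infty$ equals $1$ on
$[-2,2]^n$. Bound the left-hand side from below on $[-\rho,\rho]^n$ by
\eqref{oneD} and \eqref{spline}. Every term containing a derivative of $\chi$ is
$O(1/\rho)$. Take $p$th powers, divide by $\rho^n$, and let $\rho\to\infty$.
\end{proof}

The next weight is the usual extremal example for $\cM$, with each step spread
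over many scales. This device is reminiscent of Nazarov's remodeling; see
\cite{KT}.

\begin{proposition}\label{prop-ex}
Let $K\ge1$, and let $m\in\mathbb N$ satisfy $m\le1/\delta$ and $m^{p-1}\le K$.
There is a weight $\omega$ with $[\omega]_{A_p}\lesssim K$ and
\[
\cC(s,\omega)\gtrsim K^{1/p}\delta^{-1/q}m^{1/p-1/q}.
\]
If $m=1$, then $[\omega]_{A_1}\lesssim K$.
\end{proposition}

\begin{proof}
Put $L:=\lfloor1/(m\delta)\rfloor$, $M:=8k2^L$, and $\ell_i:=(3M)^{-i}$. The
intervals of generation $0$ are $[j,j+1]$ with $j\in\mathbb Z$. Divide each
interval of generation $i$ into $M$ \emph{cells} of length $3\ell_{i+1}$. The
closed middle thirds of these cells are the intervals of generation $i+1$. Let
$F_i$ be the union of the intervals of generation $i$, and define
\[
w:=3^{-i(p-1)}\ \text{ on }F_i\setminus F_{i+1}\ \ (0\le i<m),\qquad
w:=K^{-1}3^{-m(p-1)}\ \text{ on }F_m.
\]
Let $\omega(x):=w(x_1)$. If $p=1$ or $m=1$, then $\sup w\lesssim K\inf w$, and so
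$[\omega]_{A_1}\lesssim K$.

Suppose $p>1$, and let $J$ be an interval. Let $i\le m$ be the largest index with
$J\subset F_i$. If $i=m$, then $w$ is constant on $J$. If $i<m$, we claim that
\[
|J\cap F_l|\lesssim3^{i-l}|J|,\qquad i\le l\le m.
\]
Only the case where $l\ge i+2$ and $J$ meets $F_{i+2}$ needs proof. Then
$|J|\ge\ell_{i+2}$, because $J$ also meets the complement of $F_{i+1}$. The cells
of length $3\ell_{i+2}$ that meet $J$ have total length at most $7|J|$, and $F_l$
has density $3^{i+1-l}$ in each of them. This proves the claim. Consequently,
\[
\av{w^{-1/(p-1)}}_J\lesssim3^i\big(m+K^{1/(p-1)}\big)\lesssim3^iK^{1/(p-1)}.
\]
Since $w\le3^{-i(p-1)}$ on $J$, we get $[\omega]_{A_p}\lesssim K$.

Choose a smooth $v$ with $0\le v\le\one_{F_m\cap[0,1]}$ and with mean at least
$\frac12$ on each interval of generation $m$ in $[0,1]$. Then
$\int_0^1v^pw\le K^{-1}3^{-mp}$.

Let $i<m$, let $t$ lie in the left half of an interval $J\subset[0,1]$ of
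generation $i$, and let $12\ell_{i+1}\le\tau\le\ell_i/(2k)$. Then
$[t,t+k\tau]\subset J$. The interval $[t+\frac\tau4,t+\frac{3\tau}4]$ is at least
two cells long, so whole cells cover at least a third of it. The mean of $v$ on it
is therefore $\gtrsim3^{i-m}$.

This range of $\tau$ has measure $L\log2$ with respect to $d\tau/\tau$. On it,
$\tau^{\delta kq}\ge\ell_m^{\delta kq}\gtrsim1$ because $mL\delta\le1$. The points
$t$ as above that lie outside $F_{i+1}$ form a set of measure $3^{-i-1}$. Lemma
\ref{lem-per} now gives
\[
L^{p/q}\sum_{i=0}^{m-1}3^{(i-m)p}\,3^{-i(p-1)}\,3^{-i}\lesssim\cC(s,\omega)^pK^{-1}3^{-mp}.
\]
That is, $\cC(s,\omega)^p\gtrsim KmL^{p/q}$. Since $L\sim1/(m\delta)$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{thm3}]
It suffices to find examples with $[\omega]_{A_\beta}\le C_0K$ for a fixed $C_0$.
Indeed, for $K\ge C_0$ we may use the example for $K/C_0$. For $K<C_0$, the
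claimed lower bounds follow from Proposition \ref{prop-low} with $\omega\equiv1$.

Proposition \ref{prop-ex} with $m=1$ gives
$\cC_\beta(s,K)\gtrsim K^{1/p}\delta^{-1/q}$ in all three cases, which settles
(i). With $m=\lfloor N\rfloor$, it settles (ii).

For (iii), let $m:=j_0+\lfloor N\rfloor$ and
\[
\omega(x):=\begin{cases}
K^{-1}&\text{if }|x|<2^{j_0},\\
\min\{|x|,2^{m+1}\}^{n(\beta-1)}&\text{if }|x|\ge2^{j_0}.
\end{cases}
\]
If $\beta=1$, then $[\omega]_{A_1}\le K$. Let $\beta>1$ and let $R$ be a cube. If
$\ell(R)\le1$ or $\operatorname{dist}(0,R)\ge\ell(R)$, then
$\sup_R\omega\lesssim K\inf_R\omega$. Otherwise $R\subset B(0,\rho)$ with
$\rho\sim\ell(R)>1$, and
\[
\av\omega_R^{\frac1{\beta-1}}\av{\omega^{-\frac1{\beta-1}}}_R
\lesssim\min\{1,2^m/\rho\}^n\Big[K^{\frac1{\beta-1}}+m+(\rho/2^m)^n\Big]
\lesssim K^{\frac1{\beta-1}}.
\]
Hence $[\omega]_{A_\beta}\lesssim K$. For $Q:=Q_{0,1}$ we have $\omega(Q)=1/K$, and
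$\omega(\Omega_j)\sim2^{jn\beta}=2^{jD}$ for $j_0\le j\le m$. Since
$N\delta\le1$, inequality \eqref{chain} gives $\cC(s,\omega)^p\gtrsim KN$. This
proves (iii).

Finally, let $\beta>\beta_*$. If $\beta>D/n$, take $d\in(D,n\beta)$. The weight
$|x|^{d-n}$ belongs to $A_\beta$ and violates \eqref{dim} with exponent $D$, so
Lemma \ref{lem-far}(ii) shows that $\cC(s,\omega)=\infty$.

If $\beta>p$, take $a\in(p-1,\beta-1)$ and
$w(t):=\operatorname{dist}(t-\frac12,\mathbb Z)^a$, which belongs to $A_\beta$. In
Lemma \ref{lem-per}, let $v$ be a mollifier of width $\epsilon$ centered at
$\frac12$. Then $\int_0^1v^pw\lesssim\epsilon^{a+1-p}\to0$. The left-hand side
stays bounded below, as one sees from $t=\frac12-\rho$ with
$\rho\in(\frac1{16k},\frac1{8k})$ and $\tau\in(2\rho,3\rho)$. So
$\cC(s,\omega)=\infty$ again, and the proof of Theorem \ref{thm3} is complete.
\end{proof}

\end{document}
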